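# The Complexity of Domination in Point Visibility Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two points of a finite planar set see each other when no third point of the set lies between them. We consider the problem of choosing as few points as possible that together see all the others, that is, the dominating set problem on point visibility graphs. Its complexity was left open by Himmel, Hoffmann, Kunz, Froese and Sorge. We transform any graph $G$, in polynomial time, into a point set whose visibility graph has domination number exactly $\gamma(G)+1$. It follows that the problem is NP-complete, W[2]-complete, and NP-hard to approximate within some constant multiple of the logarithm of the number of points. This transformation uses coordinates in $\mathbb Q(\sqrt2)$. A second construction shows that the problem remains W[2]-complete for points with integer coordinates.

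## 1 Introduction

This paper determines the complexity of guarding a finite point set by its own points, when these points are also the only obstacles.

The *visibility graph* of a finite set $P\subset\mathbb R^2$ has vertex set $P$, with two points adjacent when the open segment between them contains no point of $P$. These graphs have strong structural properties. Unless $P$ is collinear, its visibility graph has diameter at most two [11] and is Hamiltonian [8]. Nevertheless, many problems about them are hard:

- Recognizing them is complete for the existential theory of the reals [4].
- Deciding whether they are 5-colorable is NP-complete [5].
- Vertex cover, independent set and clique are NP-hard on them [8], as are feedback vertex set, longest induced path and bisection [10].

The results in the last item use a transformation of Ghosh and Roy [8]. It places the vertices of a given graph in general position and puts a generic *blocker* between each two nonadjacent vertices. Himmel et al. [10] observed that this cannot work for domination, because a generic blocker sees every other point. Hiding the original vertices from the blockers requires more blockers, from which the vertices must be hidden in turn. They left the complexity of domination in point visibility graphs unresolved.

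The available evidence suggested that domination might be easier than the other problems. Abbott [1] proved that the domination number of a large $n\times n$ grid lies between $\log n/(2\log\log n)$ and $4\log n$. From this, Himmel et al. deduced that on square grids the problem is fixed-parameter tractable and solvable in quasi-polynomial time. They also record a conjecture of O'Rourke that every point visibility graph has a dominating set of logarithmic size, which would give a quasi-polynomial algorithm in general.

We show that the problem is instead as hard as it is on arbitrary graphs. Write $\gamma(G)$ for the domination number of a graph, and $\gamma(P)$ for that of the visibility graph of $P$. Our results are the following.

- From any graph $G$ we can construct, in deterministic polynomial time, a point set $P$ with $\gamma(P)=\gamma(G)+1$.
- Dominating set on point visibility graphs is NP-complete, and W[2]-complete when parameterized by solution size.
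- For some $c>0$, it is NP-hard to approximate $\gamma(P)$ within a factor $c\ln|P|$. The greedy algorithm is therefore optimal up to a constant factor, unless P = NP.
- For points with integer coordinates the problem is still W[2]-complete, and it has no polynomial algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.

Applied to edgeless graphs, the first result also rules out the conjectured logarithmic bound.

We keep the starting point of Ghosh and Roy, but draw the blockers from a finite set of points of bounded arithmetic height. From any point of this set we can move towards almost any original vertex without increasing the height, so the set supplies its own blockers. We then thin it until one extra point sees all that remains.

All of our hardness results hold when the input includes the points as well as their visibility graph. In the first construction each coordinate is a ratio of two numbers $a+b\sqrt2$, with integers $a,b$ of polynomial magnitude, so visibility can be tested exactly in polynomial time. The exponents of our polynomials are large, and we have not tried to reduce them.

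## 2 Thinning a crowd

This section contains the part of the argument that is common to both constructions.

Let $\mathcal O=\mathbb Z[\sqrt2]$, a principal ideal domain. The *conjugate* of $\alpha=a+b\sqrt2$ is $\bar\alpha=a-b\sqrt2$, and its *norm* is the integer $N(\alpha)=\alpha\bar\alpha$. The norm is multiplicative, and is nonzero when $\alpha\ne0$. We conjugate vectors coordinatewise. We need two standard counting facts.

**Lemma 1.**

(a) *Given two intervals of lengths $A$ and $B$, at most $AB+1$ elements $\alpha\in\mathcal O$ have $\alpha$ in the first and $\bar\alpha$ in the second.*

(b) *An element $\delta\in\mathcal O$ with $0<|N(\delta)|\le Y$ has at most $Y^{o(1)}$ divisors, up to multiplication by units.*

*Proof.* If there are $c\ge2$ elements as in (a), two of them differ by at most $A/(c-1)$. Taking the norm of their difference gives $1\le AB/(c-1)$.

For (b), each rational prime has at most two prime divisors in $\mathcal O$, up to units. The exponent of either one in $\delta$ is at most the exponent of the rational prime in $N(\delta)$. So $\delta$ has at most $\tau(|N(\delta)|)^2$ divisors, where $\tau(y)=y^{o(1)}$ is the usual divisor function [9]. ∎

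Throughout, $t$ is an integer larger than a sufficiently large absolute constant, and
$$Z=t^{24},\qquad M=t^{38},\qquad H=t^{50}.$$

We use homogeneous coordinates. Let $C$ be the set of vectors $q=(q_0,q_1,q_2)\in\mathcal O^3$ with $q_0>0$ and $0\le q_1,q_2\le q_0$. Such a vector represents the point $[q]=(q_1/q_0,q_2/q_0)$. If $[q]\ne[r]$, then the points $[q+\lambda r]$ with $\lambda>0$ are distinct and lie strictly between $[q]$ and $[r]$. We call $q\in C$ *small* if its coordinates and their conjugates all have absolute value at most $3H$. There are $O(H^6)$ small vectors, and they can be listed in time polynomial in $t$.

Put
$$r_j=(j^2,j,1),\qquad z=(Z^2+1,Z,1).$$
Given an index set $I\subseteq\{1,\dots,t\}$, we call the points $[r_j]$ with $j\in I$ the *terminals*, and we call $[z]$ the *hub*. No three of these points are collinear. The terminals lie on a parabola, and the linear form $q_0-(i+j)q_1+ijq_2$, which vanishes at $r_i$ and $r_j$, takes the value $(Z-i)(Z-j)+1>0$ at $z$. We call a line through the hub a *spoke*.

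Let $X$ be a set of points, each represented by a small vector. We say that $X$ *shields* the terminal $[r_j]$ from a point $p\ne[r_j]$ if there are a small vector $q$ representing $p$, an element $\lambda\ge0$ of $\mathcal O$, and a positive integer $a$ such that
$$[\,q+(\lambda+am)r_j\,]\in X\qquad\text{for }m=1,\dots,M.\tag{1}$$
We call $X$ a *crowd* if it has the following two properties:

- It shields each terminal from each other terminal.
- It has at least $t^2$ points strictly between the hub and each terminal.

We will keep only one point of the crowd on each spoke. The next lemma ensures that we can do so without destroying the shields.

**Lemma 2.** *Suppose that $X$ shields $[r_j]$ from $p$, and that $p$ is not on the spoke through $[r_j]$. Then at least $M/2$ of the points in (1) lie on spokes that each contain $O(t^{30})$ points of $X$.*

*Proof.* The independent linear forms
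$$u(b)=b_0-Zb_1-b_2,\qquad v(b)=b_1-Zb_2$$
both vanish at $z$. Consider a vector $b\in C$ with $v(b)\ne0$, and let $g=\gcd(u(b),v(b))$ in $\mathcal O$. We first show that the number of points of $X$ on the spoke through $[b]$ is
$$O\!\left(t^4\Bigl(1+\frac{H^2Z^2\,|N(g)|}{|N(v(b))|}\Bigr)\right).\tag{2}$$

Let $c$ be a small vector representing a point of this spoke. Then $c$ is a real linear combination of $z$ and $b$, so
$$(u(c),v(c))=\theta\cdot(u(b)/g,\;v(b)/g)$$
for some real $\theta$. The two entries on the right are coprime, so Bézout's identity gives $\theta\in\mathcal O$. Both $v(c)$ and its conjugate have absolute value at most $6HZ$. By Lemma 1(a), there are therefore at most $1+144H^2Z^2|N(g)|/|N(v(b))|$ choices for $\theta$.

Once $\theta$ is fixed, $c$ is determined by $c_2$, because
$$c_1=v(c)+Zc_2,\qquad c_0=u(c)+Zv(c)+(Z^2+1)c_2.$$
The second equation confines each of $c_2$ and $\bar c_2$ to an interval of length at most $6H/Z^2=6t^2$. This leaves $O(t^4)$ choices for $c_2$, and proves (2).

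We apply this bound to $b^{(m)}=q+(\lambda+am)r_j$. As $m$ varies, both $v(b^{(m)})$ and its conjugate run through arithmetic progressions whose step has absolute value $a(Z-j)\ge aZ/2$. Each progression has at most $M/5+1$ terms of absolute value less than $aZM/20$. Hence, for all but $2M/5+2$ values of $m$,
$$|N(v(b^{(m)}))|\ge(aZM/20)^2.\tag{3}$$

It remains to bound $g_m=\gcd(u(b^{(m)}),v(b^{(m)}))$. Define two more linear forms,
$$\mu=jv-u,\qquad w=v-(j-Z)\mu.$$
We have $\mu(r_j)=1$. The form $w$ is nonzero and vanishes at both $z$ and $r_j$, so it defines the spoke through $[r_j]$. Thus $\delta=w(q)$ is nonzero, and $|N(\delta)|\le t^{O(1)}$ because $q$ is small. The element $g_m$ divides both
$$w(b^{(m)})=\delta\qquad\text{and}\qquad\mu(b^{(m)})=\mu(q)+\lambda+am.$$

Let $d$ be a divisor of $\delta$ with $|N(d)|>a^2t^2$. If $d$ divides $g_m$ and $g_{m'}$, where $m\ne m'$, then it divides $a(m-m')$. Taking norms gives $|m-m'|>t$. So $d$ divides $g_m$ for at most $M/t+1$ values of $m$. By Lemma 1(b), all but $t^{o(1)}(M/t+1)=o(M)$ values of $m$ satisfy
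$$|N(g_m)|\le a^2t^2.\tag{4}$$

At least $M/2$ values of $m$ satisfy both (3) and (4). For these, the bound (2) is $O(t^6H^2/M^2)=O(t^{30})$. ∎

**Lemma 3.** *Given a graph $F$ on the terminals and a crowd $X$, we can construct, in deterministic time polynomial in $t$, a set $P$ consisting of the terminals, the hub, and a set $B\subseteq X$ of further points, such that:*

1. *Two terminals see each other exactly when they are adjacent in $F$.*
2. *The hub sees every point of $B$ and no terminal.*
3. *If $p\in B$ sees a terminal, then either they lie on the same spoke, or $X$ does not shield that terminal from $p$.*

*Proof.* Call the open segment between two terminals adjacent in $F$ an *edge segment*. Obtain $X'$ from $X$ by deleting the hub, the terminals, and all points on edge segments.

There are fewer than $t^2$ edge segments, and each meets any spoke at most once. So, for each terminal, some point of $X'$ lies between it and the hub. Put one such point into $B$. From each spoke that meets $X'$ and contains no terminal, put one point of $X'$ into $B$, chosen uniformly and independently at random.

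Property 2 holds for every outcome, and adjacent terminals always see each other. Call a pair $(p,[r_j])$ *critical* in either of the following cases:

- $p$ is another terminal, not adjacent to $[r_j]$ in $F$.
- $p\in X'$, the set $X$ shields $[r_j]$ from $p$, the two points are on different spokes, and no terminal lies between them.

For properties 1 and 3, it suffices that $B$ meet the open segment $\sigma$ joining the two points of each critical pair.

An edge segment meets $\sigma$ in at most one point. Otherwise the two would overlap on a common line. Since no three terminals are collinear, the edge segment would have $[r_j]$ as one endpoint, and its other endpoint would be on the same side of $[r_j]$ as $p$. Then $p$ would lie inside the edge segment, at its other endpoint, or beyond that endpoint. The definition of a critical pair excludes all three possibilities.

The segment $\sigma$ also meets each spoke at most once, because its line avoids the hub. Thus, of the $M/2$ points given by Lemma 2, all but $O(t^2)$ belong to $X'$ and lie on spokes without terminals. These points enter $B$ independently, each with probability $\Omega(t^{-30})$. The probability that $B$ misses $\sigma$ is therefore at most
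$$\exp(-\Omega(M/t^{30}))=\exp(-\Omega(t^8))\le2^{-t}.$$

To make the choice deterministic we use the method of conditional expectations [2]. There are $O(tH^6)$ open segments joining a terminal to another terminal or to a point of $X'$. For each of them, the probability that $B$ misses it is a product of explicit fractions, one for each spoke. This remains true after some choices have been fixed.

List the segments for which this probability is initially at most $2^{-t}$. The list includes the segments of all critical pairs, and the expected number of listed segments missed by $B$ is less than one. Fix the choices one spoke at a time, never increasing this expectation. At the end, $B$ meets every listed segment. ∎

We now choose $F$. Let $G$ be a graph with vertices $1,\dots,n$, and partition the terminals into nonempty *classes* numbered $1,\dots,n$. Make two terminals adjacent in $F$ when they are in the same class, or when their classes correspond to adjacent vertices of $G$. We say that a crowd has *leakage* at most $e$ if, from each of its non-terminal points, it shields all but at most $e$ terminals of each class.

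**Lemma 4.** *Suppose that $X$ has leakage at most $e$, and that each class has more than $(k+1)(e+1)$ terminals. Then the set $P$ of Lemma 3 satisfies $\gamma(P)\le k+1$ if and only if $\gamma(G)\le k$.*

*Proof.* Given a dominating set of $G$, take one terminal from each corresponding class, together with the hub. The chosen terminals dominate all terminals, and the hub dominates the rest of $P$.

Conversely, let $D$ dominate $P$, with $|D|\le k+1$. No terminal sees the hub, so $D$ contains at most $|D|-1\le k$ terminals. By Lemma 3, each other point of $D$ sees at most $e+1$ terminals of each class. Every class therefore has a terminal that is dominated by a terminal of $D$. It follows that the classes meeting $D$ form a dominating set of $G$. ∎

## 3 A crowd over a quadratic field

Define the *height* of a vector $q\in C$ to be
$$h(q)=q_0\,\|\bar q\|,$$
where $\|\cdot\|$ is the Euclidean norm. This is a variant of the classical height of a projective point over a number field [3]. Our first crowd is
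$$X=\{[q]:q\in C,\ h(q)\le H^2\}.$$
Moving $[q]$ towards a terminal, by adding $\lambda r_j$ with $\lambda>0$, increases the first factor of the height. However, we can choose $\bar\lambda$ almost independently of $\lambda$, and we will use it to decrease the second factor by a larger proportion.

Doubling a vector multiplies its height by four. Multiplying it by an integer power of the unit $1+\sqrt2$ leaves its height unchanged. By these two operations, every point of $X$ has a representative $q\in C$ with $H^2/4<h(q)\le H^2$ and
$$H/3<q_0\le H,\qquad\text{and hence}\qquad H/4<\|\bar q\|<3H.$$
We call such a representative *normalized*. Normalized vectors are small, so we can compute $X$ in polynomial time by testing all small vectors.

**Lemma 5.** *Let $q$ be normalized, with $[q]\ne[r_j]$. If*
$$|\bar q\cdot r_j|\ge\frac{\|\bar q\|}{12t^2},\tag{5}$$
*then $X$ shields $[r_j]$ from $[q]$.*

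*Proof.* For any real $x$ and $y$ there is $\lambda\in\mathcal O$ with $|\lambda-x|<2$ and $|\bar\lambda-y|<2$. Its two integer coefficients are obtained by rounding $(x+y)/2$ and $(x-y)/(2\sqrt2)$. Let $\varepsilon$ be the sign of $\bar q\cdot r_j$, and choose $\lambda$ in this way for $x=2$ and $y=-\frac32\varepsilon t^{43}$. Then $0<\lambda<4$.

For $1\le m\le M$, put $b=q+(\lambda+m)r_j\in C$. We have $\lambda+m\le2M$, so
$$b_0\le q_0+2Mt^2\le q_0(1+6t^{-10}).$$

We also have $\bar\lambda+m=-\varepsilon s$ for some $s$ between $t^{43}$ and $2t^{43}$. Since $\|r_j\|^2\le3t^4$ and $\|\bar q\|>H/4$, inequality (5) gives
$$s\|r_j\|^2\le6t^{47}\le t^{48}/48\le|\bar q\cdot r_j|.$$
Using (5) again, together with $\|\bar q\|<3H$, we obtain
$$\begin{aligned}\|\bar b\|^2&=\|\bar q\|^2-2s\,|\bar q\cdot r_j|+s^2\|r_j\|^2\\&\le\|\bar q\|^2-s\,|\bar q\cdot r_j|\\&\le\|\bar q\|^2\,(1-t^{-9}/36).\end{aligned}$$

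Therefore
$$h(b)^2\le h(q)^2(1+6t^{-10})^2(1-t^{-9}/36)\le h(q)^2.$$
So $[b]\in X$, and (1) holds with $a=1$. ∎

**Lemma 6.** *For every index set $I$ and every partition into classes, $X$ is a crowd with leakage at most two.*

*Proof.* Let $q$ be normalized. We have $\bar q\cdot r_j=f(j)$, where $f(x)=\bar q_0x^2+\bar q_1x+\bar q_2$. Suppose that (5) fails for three values of $j$ in $\{1,\dots,t\}$. The three Lagrange interpolation polynomials for these values have coefficient vectors of length at most $(1+t)^2\le4t^2$. Interpolating $f$ gives
$$\|\bar q\|<3\cdot4t^2\cdot\frac{\|\bar q\|}{12t^2}=\|\bar q\|,$$
a contradiction. By Lemma 5, the leakage is at most two.

Each terminal $[r_i]$ belongs to $X$. Its normalized representative $q$ is a multiple of $r_i$, so
$$\frac{|\bar q\cdot r_j|}{\|\bar q\|}=\frac{r_i\cdot r_j}{\|r_i\|}\ge1.$$
Thus $X$ shields every other terminal from it.

Finally, for $\beta=1,\dots,t^2$, the integer vector $z+\beta r_j$ has coordinates at most $2t^{48}$, and so has height at most $H^2$. This gives $t^2$ points of $X$ between the hub and $[r_j]$. ∎

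**Theorem 7.** *Given a graph $G$ with $n\ge1$ vertices, we can construct in deterministic polynomial time a set $P\subset\mathbb Q(\sqrt2)^2$ with $\gamma(P)=\gamma(G)+1$.*

*Proof.* Take $I=\{1,\dots,t\}$, divided into $n$ classes of size at least $3n+4$, where $t=O(n^2)$ is sufficiently large. Apply Lemma 3 to the crowd of Lemma 6. Lemma 4 then applies to the resulting set $P$ for every $k$ from $0$ to $n$. ∎

The known hardness results for arbitrary graphs now carry over.

**Theorem 8.** *Dominating set on point visibility graphs is NP-complete, and is W[2]-complete when parameterized by solution size. For some constant $c>0$, it is NP-hard to approximate within a factor $c\ln|P|$.*

*Proof.* On arbitrary graphs the problem is NP-complete [7] and W[2]-complete [6]. Membership in these classes is inherited, and hardness follows from Theorem 7.

On $n$-vertex graphs the problem is also NP-hard to approximate within $c_0\ln n$, for some $c_0>0$, by the corresponding result for set cover [12]. The proof of Lemma 4 converts a dominating set $D$ of $P$ with $|D|\le n+1$ into a smaller dominating set of $G$. If $|D|>n+1$, we can use all vertices of $G$ instead. Since $\gamma(P)\le2\gamma(G)$, a $\rho$-approximation for $P$ gives a $2\rho$-approximation for $G$. The claim follows because $\ln|P|=O(\ln n)$. ∎

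## 4 A crowd over the rationals

Over the rationals there is no conjugate to compensate for the growth of $q_0$. We use divisibility by small primes in its place. From any given point, each prime will shield one third of the terminals.

Fix $G$ and $k$, with $1\le k\le n$. Choose $s=O(\log(k+1))$, larger than a sufficiently large constant, such that $(3/2)^s>2(k+1)$. Let $Q$ be the product of the first $s$ odd primes, so that $Q=2^{O(s\log s)}$, and put $t=(n+1)Q$. Below, $\pi$ always denotes a prime dividing $Q$.

The class of a vertex $x\in\{1,\dots,n\}$ consists of the terminals $[r_j]$ for which $xQ\le j<(x+1)Q$ and $j\bmod\pi\in\{0,1,2\}$ for every $\pi$. By the Chinese remainder theorem, each class has $3^s$ terminals.

Consider the three linear forms
$$\ell_0(q)=q_0-3q_1+2q_2,\qquad\ell_1(q)=q_0-2q_1,\qquad\ell_2(q)=q_0-q_1.$$
Their values at $r_j$ are $(j-1)(j-2)$, $j(j-2)$ and $j(j-1)$. Define the *support at $\pi$* of an integer vector $q$ to be the set of indices $c$ with $\ell_c(q)\not\equiv0\pmod\pi$. For a terminal $[r_j]$, the support of $r_j$ at $\pi$ is $\{j\bmod\pi\}$. In particular the three forms are independent modulo $\pi$, so a vector with empty support at $\pi$ is divisible by $\pi$.

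Call $q\in C\cap\mathbb Z^3$ *admissible* if all of its supports have size at most two. For such a vector, let $\omega(q)$ be the number of primes at which its support has size exactly two, and put $h'(q)=2^{\omega(q)}q_0$. In this section we take
$$X=\{[q]:q\text{ is admissible and }h'(q)\le H\}.$$
These vectors are small, so $X$ can again be listed in time polynomial in $t$.

**Lemma 9.** *The set $X$ is a crowd with leakage at most $2^s$.*

*Proof.* For distinct terminals $[r_i]$ and $[r_j]$, and $1\le m\le M$, the vector $r_i+Qmr_j$ has supports of size one and first coordinate at most $H$. So each terminal is shielded from each other terminal. For $1\le\beta\le t^2$, the vector $Qz+\beta r_j$ has supports of size at most one and first coordinate at most $t(Z^2+1)+t^4\le H$. Hence $X$ is a crowd.

Now let $[q]\in X$ be a non-terminal point. Doubling a vector preserves its supports, so we may assume that $q$ is admissible and $H/2<h'(q)\le H$. Since $2^s\le t$, this gives $q_0>t^{49}/2$. For each $\pi$, choose an index $c_\pi$ in the support of $q$ at $\pi$, taking $c_\pi=0$ if that support is empty.

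We claim that $[r_j]$ is shielded from $[q]$ whenever $j\equiv c_\pi\pmod\pi$ for some $\pi$. Exactly $2^s$ terminals of each class fail this condition, so the claim proves the lemma.

Fix such a $j$ and $\pi$, and write $c=c_\pi$. The integer $(Q/\pi)\,\ell_c(r_j)$ is invertible modulo $\pi^2$. So there is a multiple $\lambda$ of $Q/\pi$, with $1\le\lambda\le\pi Q$, for which
$$\ell_c(q+\lambda r_j)\equiv0\pmod{\pi^2}.$$
Put $a=\pi Q\le t^2$. For $1\le m\le M$, the vector $b=q+(\lambda+am)r_j$ has the following properties:

- Its first coordinate satisfies $b_0\le q_0+(M+1)t^4\le\frac32q_0$.
- Its supports at primes other than $\pi$ are those of $q$.
- Its support at $\pi$ is that of $q$ with $c$ removed, and $\pi^2$ divides $\ell_c(b)$.

If the support of $q$ at $\pi$ has size two, then $b$ is admissible and $\omega(b)=\omega(q)-1$. Hence $h'(b)\le\frac34h'(q)$.

Otherwise the support of $b$ at $\pi$ is empty, so $b/\pi$ is an integer vector. Its support at $\pi$ omits $c$, and its other supports are those of $q$. It is therefore admissible, with $\omega(b/\pi)\le\omega(q)+1$, and
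$$h'(b/\pi)\le2\cdot\frac{3}{2\pi}\cdot h'(q)\le h'(q).$$

In both cases $[b]\in X$, which proves (1). ∎

**Theorem 10.** *Deciding whether $\gamma(P)\le k$, for a given set $P$ of points with integer coordinates, is W[2]-complete with parameter $k$. This problem has no polynomial-time algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.*

*Proof.* Our choice of $s$ gives $3^s>(k+1)(2^s+1)$. Lemmas 3, 4 and 9 therefore produce a rational point set $P$ such that $\gamma(P)\le k+1$ if and only if $\gamma(G)\le k$. Scaling by the product of all denominators preserves visibility and gives integer coordinates with $t^{O(1)}$ bits.

The running time is polynomial in $t=(n+1)2^{O(s\log s)}$. Since $s$ depends only on $k$, this is a parameterized reduction. Since $s=O(\log n)$, it is also a reduction running in time $n^{O(\log\log n)}$. Membership in W[2] follows by computing the visibility graph. ∎

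## 5 Conclusions

We have shown that restricting dominating set to point visibility graphs leaves it NP-complete and W[2]-complete, and changes its approximability by at most a constant factor. Both reductions use a finite set of blockers that contains nearly all of the further blockers needed to hide the terminals from its own points.

The role of irrational coordinates is not fully understood. Our rational construction needs logarithmically many different primes, and their product is slightly superpolynomial. Is the problem NP-hard, under polynomial-time reductions, for points with integer coordinates?

Our constructions also place no constant bound on the number of collinear points. We do not know the complexity of domination when that number is bounded, even for sets with no four points on a line.

## References

[1] H. L. Abbott. Some results in combinatorial geometry. *Discrete Mathematics* 9:199–204, 1974.

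[2] N. Alon and J. H. Spencer. *The Probabilistic Method*. 4th edition, Wiley, 2016.

[3] E. Bombieri and W. Gubler. *Heights in Diophantine Geometry*. Cambridge University Press, 2006.

[4] J. Cardinal and U. Hoffmann. Recognition and complexity of point visibility graphs. *Discrete & Computational Geometry* 57, 2017. arXiv:1503.07082.

[5] A. A. Diwan and B. Roy. On colouring point visibility graphs. arXiv:1610.00952.

[6] R. G. Downey and M. R. Fellows. *Fundamentals of Parameterized Complexity*. Springer, 2013.

[7] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[8] S. K. Ghosh and B. Roy. Some results on point visibility graphs. *Theoretical Computer Science* 575:17–32, 2015. arXiv:1209.2308.

[9] G. H. Hardy and E. M. Wright. *An Introduction to the Theory of Numbers*. 6th edition, Oxford University Press, 2008.

[10] A.-S. Himmel, C. Hoffmann, P. Kunz, V. Froese and M. Sorge. Computational complexity aspects of point visibility graphs. arXiv:1711.01811.

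[11] J. Kára, A. Pór and D. R. Wood. On the chromatic number of the visibility graph of a set of points in the plane. *Discrete & Computational Geometry* 34:497–506, 2005.

[12] R. Raz and S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In *Proc. 29th ACM Symposium on Theory of Computing*, 475–484, 1997.
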